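\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\suf}[2]{\langle #1\rangle_{#2}}
\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}

\begin{document}

\title[Random non-regular $g$-functions]{Random non-regular $g$-functions: existence, uniqueness and Bernoullicity without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
General theorems on existence and uniqueness of $g$-measures rest on some regularity of $g$. We show that randomness can replace it. Let a strongly positive $g$-function be built by refining transition probabilities along the tree of finite pasts, with centred steps of any size that are conditionally independent on different branches. Almost surely it has exactly one $g$-measure, and this measure is isomorphic to a Bernoulli shift. Its Markov approximations converge exponentially fast, and its correlations decay at least at a stretched exponential rate.

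The $g$-function may have arbitrarily slow variations, or be essentially discontinuous at every past. The theorem also covers variable length memory chains with independent random transition probabilities, on every context tree.
\end{abstract}

\maketitle

\section{Introduction}

A $g$-function prescribes the law of the next letter of a process on a finite alphabet, given its whole past. Two questions have driven the subject since the work of Doeblin and Fortet \cite{DF} and Keane \cite{Ke}:
\begin{enumerate}
\item is there a stationary law, called a $g$-measure, that obeys this prescription?
\item is there only one, and how well does it mix?
\end{enumerate}
We consider $g$-functions that are bounded away from zero.

Continuity of $g$ gives existence. It does not give uniqueness, as Bramson and Kalikow \cite{BK} showed. Uniqueness holds under a Dobrushin condition \cite{FM}, or when the variations of $g$ decay fast enough. The latter line of work goes from square summability \cite{JO} to the rate $o(n^{-1/2})$, which also gives the Bernoulli property \cite{JOP}, and then to $\limsup\sqrt n\operatorname{var}_n\log g<2$ \cite{BCJO}. Uniqueness can fail with variations in $\ell^p$, for any $p>2$ \cite{BHS}.

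Discontinuous $g$-functions have been treated by asking that the discontinuities be rare \cite{DP,GP}. The closest work is that of Ferreira, Gallo and Paccaut \cite{FGP}. They prove existence when a limit measure gives no mass to the discontinuities, and uniqueness for variable length memory chains whose contexts have finite expected length. They also present an example, due to Berger, of a strongly positive and everywhere discontinuous $g$-function with no $g$-measure. For context trees with countably many infinite branches, C\'enac, Chauvin, No\^us, Paccaut and Pouyanne \cite{CCNPP} reduce both questions to the fixed vectors of a countable matrix.

\medskip

The counterexamples just mentioned are carefully designed. This paper determines what happens for a $g$-function chosen at random. Attach a probability vector to each finite past, and let it make a centred random step each time the past is extended by one letter, independently on different branches. Nothing is assumed about the sizes of the steps. Theorem \ref{main} says that both questions then have a positive answer almost surely: there is exactly one $g$-measure, and it is Bernoulli and rapidly mixing. To our knowledge, this is the first existence and uniqueness theorem for a general class that contains everywhere essentially discontinuous $g$-functions.

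The underlying reason is that the chain rarely repeats a long word. It therefore meets fresh randomness at almost every step, and the influence of the remote past averages out even when it is large at each step. The difficulty is that a stationary chain visits every word infinitely often, and its law depends on the very randomness that we wish to average. We deal with this through an estimate that holds for all strongly positive stationary measures at once (Lemma \ref{uniform}).

\medskip

Section \ref{s:main} gives the definitions and the main theorem. Section \ref{s:vlmc} applies it to variable length memory chains, and Section \ref{s:ex} gives other examples. Section \ref{s:rem} discusses the assumptions and related ideas. The proofs are in Section \ref{s:proofs}.

\section{Random $g$-functions and their $g$-measures}\label{s:main}

\subsection{Notation}
Let $A$ be an alphabet with $d\ge2$ letters, and $A^*$ the set of finite words, including the empty one. We write $z_i^j=z_i\ldots z_j$. A \emph{past} is a sequence $x=\ldots x_{-1}x_0$, and $xw$ is the past obtained by appending the word $w$. For a past or a word $x$, we denote by $\suf xn$ its suffix of length $n$, or all of $x$ if it is shorter. The total variation distance $\|\cdot\|$ takes values in $[0,1]$.

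Fix $\epsilon\in(0,1/d)$. Let $\Delta$ be the set of probability vectors on $A$ with all entries at least $\epsilon$. It is a simplex. A \emph{$g$-function} is a Borel map $x\mapsto(g(xa))_{a\in A}$ from pasts to $\Delta$. A \emph{$g$-measure} is a stationary law $\mu$ of a process $(X_t)_{t\in\mathbb Z}$ such that
\[
\mu(X_1=a\mid X_{-\infty}^0=x)=g(xa)\qquad\text{for all $a$ and $\mu$-a.e. }x.
\]
We use the same symbol for a stationary law $\nu$ and for the law of its past, and we write $\nu|_R$ for the law of $X_1^R$. Let $\N$ be the set of stationary laws satisfying $\nu(wa)\ge\epsilon\,\nu(w)$ for all $w\in A^*$ and $a\in A$. It is weakly compact and contains every $g$-measure.

\subsection{Hierarchical random $g$-functions}
Let $(U_w)_{w\in A^*}$ be independent random variables with arbitrary laws, and put $\G_n=\sigma(U_w:|w|\le n)$. The expectation $\E$ and the words ``almost surely'' refer to these variables. A family $(p_w)_{w\in A^*}$ of random vectors in $\Delta$ is \emph{hierarchical} if
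\begin{itemize}
\item[(H1)] $p_w$ is a measurable function of $(U_v: v\text{ is a suffix of }w)$;
\item[(H2)] $\E[p_{bw}\mid\G_{|w|}]=p_w$ for all $b\in A$ and all sufficiently long words $w$.
\end{itemize}
Put $g_n(xa)=p_{\suf xn}(a)$. This is a Markov kernel of order $n$, with a unique stationary law $\mu^{(n)}$. Let $g$ be any $g$-function that equals $\lim_ng_n$ wherever the limit exists. We call $g$ a \emph{hierarchical random $g$-function}, and also denote it by $g_\infty$.

For a fixed past the limit exists almost surely, by martingale convergence. This says nothing about the pasts seen by a $g$-measure, because that measure depends on $(U_w)$. Part (i) below settles this point.

\subsection{The main result}
For $n\le\infty$, let $P^n_x$ be the law of the letters $X_1,X_2,\ldots$ generated by $g_n$ from the past $x$. For a $g$-measure $\mu$, define
\[
\beta(G,R)=\int\big\|P^\infty_x(X_{G+1}^{G+R}\in\cdot)-\mu|_R\big\|\,d\mu(x).
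\]
This is the influence of the past on a block of length $R$ placed after a gap of length $G$.

\begin{Theo}\label{main}
There is $c=c(d,\epsilon)>0$ such that every hierarchical random $g$-function has the following properties almost surely.
\begin{enumerate}
\item[(i)] For every $\nu\in\N$, the sequence $g_n$ converges $\nu$-almost everywhere.
\item[(ii)] There is exactly one $g$-measure $\mu$.
\item[(iii)] For every $\eta>0$, $\beta(\lfloor\eta R\rfloor,R)\to0$ as $R\to\infty$. In particular, $\mu$ is isomorphic to a Bernoulli shift.
\item[(iv)] For all sufficiently large $n$,
\[
\big\|\mu^{(n)}|_{\lfloor cn\rfloor}-\mu|_{\lfloor cn\rfloor}\big\|\le e^{-cn}
\qquad\text{and}\qquad
\beta\big(n,\lfloor c\sqrt n\rfloor\big)\le e^{-c\sqrt n}.
\]
\end{enumerate}
\end{Theo}

By (i), the values given to $g$ where $g_n$ diverges play no role. The rates in (iv) do not depend on the speed at which $g_n$ converges, which can be arbitrarily slow.

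\begin{Cor}\label{clt}
Almost surely, for every $R$ and every $f:A^R\to\mathbb R$, the sums $n^{-1/2}\sum_{i=1}^n\big(f(X_{i+1}^{i+R})-\mu(f)\big)$ converge in law under $\mu$ to a centred normal variable, possibly degenerate.
\end{Cor}

\section{Variable length memory chains}\label{s:vlmc}

A context tree is given by a set of \emph{internal} words that is closed under taking suffixes. Its \emph{finite contexts} are the non-internal words whose proper suffixes are all internal. Its \emph{infinite contexts} are the pasts whose finite suffixes are all internal. There may be uncountably many of them. A $g$-function on the tree assigns a vector $q_s\in\Delta$ to each finite context $s$, and uses it for every past that ends with $s$.

\begin{Cor}\label{vlmc}
Take any context tree, and let the vectors $q_s\in\Delta$ be independent with a common mean $\bar q$. The following hold almost surely.
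\begin{enumerate}
\item[(a)] If $g$ uses $\bar q$ on the infinite contexts, then it has exactly one $g$-measure, which satisfies \emph{(iii)} and \emph{(iv)}.
\item[(b)] However $g$ is defined on the infinite contexts, at most one $g$-measure gives them mass zero.
\item[(c)] If there are at most countably many infinite contexts, or if they all avoid some fixed word, then the conclusion of \emph{(a)} holds however $g$ is defined on them.
\end{enumerate}
\end{Cor}

There is no condition on the lengths of the contexts. For instance, take the binary tree whose finite contexts are the words $v10^{i-1}$ with $|v|=h(i)$, studied in \cite[Section 4.4]{FGP}. If $h(i)\ge\epsilon^{-i}$, the context length has infinite mean under every law in $\N$, so the uniqueness statement of \cite[Theorem 2]{FGP} does not apply. Corollary \ref{vlmc} applies for every $h$, for example with the $q_s$ uniform on $\Delta$.

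\section{Explicit examples}\label{s:ex}

\subsection{Random series}
Let $A=\{0,1\}$, let $(\xi_w)$ be independent uniform signs, and let $\sigma_j\ge0$ with $\sum_j\sigma_j^2\le1$. Let $\phi:\mathbb R\to[\epsilon,1-\epsilon]$ be $C^1$ with $\phi'>0$, extended by continuity to $\pm\infty$. Put
\[
S_n(x)=\sum_{j=1}^n\sigma_j\,\xi_{\suf xj},\qquad g(x1)=\phi\big(\lim_nS_n(x)\big),
\]
wherever the limit exists in $[-\infty,\infty]$. This is a hierarchical random $g$-function. Indeed, take $p_w(1)=\phi_{|w|}(S_{|w|}(w))$, where $\phi_n(t)$ is the mean of $\phi(t+\sum_{j>n}\pm\sigma_j)$ over independent signs. Then (H1) and (H2) hold, and $\phi_n\to\phi$ uniformly.

Let $\operatorname{var}_ng$ be the supremum of $|g(x1)-g(x'1)|$ over pasts with $\suf xn=\suf{x'}n$.

\begin{Prop}\label{series}
The following hold almost surely.
\begin{enumerate}
\item[(a)] If $\sum_j\sigma_j<\infty$, then for large $n$ the variation $\operatorname{var}_ng$ lies between two positive constant multiples of $\sum_{j>n}\sigma_j$.
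\item[(b)] If $\sum_j\sigma_j=\infty$, then on every cylinder of pasts the $\mu$-essential supremum of $g(\cdot\,1)$ is $\sup\phi$, and the $\mu$-essential infimum is $\inf\phi$.
\end{enumerate}
\end{Prop}

Case (a) realises every rate of continuity, including those at which phase transitions occur in \cite{BK,BHS}. In case (b), for instance with $\sigma_j=1/(2j)$, every version of the conditional probabilities of $\mu$ is discontinuous at every past. Criteria based on the smallness of the set of discontinuities cannot apply, and by \cite{Ol} the process has no random context representation. The $g$-measure nevertheless exists, is unique and is Bernoulli.

\subsection{Bayesian priors}
Hierarchical priors for text draw the vector $\tilde p_{bw}$ from a Dirichlet or Pitman--Yor law with mean $\tilde p_w$, conditionally independently on different branches; see \cite{Wo} for infinite depth. The smoothed family $p_w=\epsilon+(1-d\epsilon)\tilde p_w$ is hierarchical, whatever the fixed concentration and discount parameters. By Theorem \ref{main}, it defines a prior on stationary Bernoulli processes.

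\section{Further remarks}\label{s:rem}

\subsection{The assumptions, and what is not proved}
The centring (H2) cannot be dropped. Without it the family $(p_w)$ could be deterministic and converge to the example of \cite{BK}. The lower bound $\epsilon$ is used throughout, and we do not treat unsmoothed Dirichlet vectors. Weak Bernoullicity would require $\sup_R\beta(G,R)\to0$ as $G\to\infty$. Statement (iii) is weaker, and we do not claim the stronger property.

\subsection{Related ideas}
Random data give well-posedness below the deterministic regularity threshold for wave equations \cite{BT}, and Theorem \ref{main} is in that spirit. Random Haar series on the shift were used in ergodic optimisation by Bochi and Zhang \cite{BZ}. Repeated words also govern the dependence in McGoff's random subshifts of finite type \cite{Mc}. The computation of high moments by generating many paths in one environment, used in Proposition \ref{averaging}, is borrowed from the study of random walks on random digraphs; see Bordenave, Caputo and Salez \cite{BCS}. Proposition \ref{forgetting} is akin to the soft covering lemma of information theory \cite{Wy}.

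\section{Proofs}\label{s:proofs}

Put $\theta=1-\epsilon$. The letter $C$ denotes constants that depend only on $d$ and $\epsilon$. A \emph{dyadic} integer is a power of two. Whenever (H2) is used, the words involved are taken long enough for it to apply.

\subsection{An estimate for all stationary measures at once}

\begin{Lem}\label{repeat}
Suppose that the conditional law of each letter $X_t$, $t\ge1$, given what precedes it, lies in $\Delta$. Let $t\ge r$. The word of length $r$ ending at time $t$ equals a prescribed word with probability at most $\theta^r$. It equals the word of length $r$ ending at a prescribed time $t'<t$ with probability at most $\theta^r$.
\end{Lem}

\begin{proof}
Each of its $r$ letters must take a value determined by what precedes it.
\end{proof}

\begin{Lem}\label{uniform}
Let $L\ge1$ and let $M\ge2L$ be dyadic. For each past $x$ and each dyadic $n\ge M$, let $Y_n(x)\ge1$ be a bounded random variable. Assume that
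\begin{enumerate}
\item[(a)] $Y_n(x)$ depends on $x$ only through $\suf xn$, and is measurable with respect to $\G_M$ and the variables $U_{\suf{xv}j}$ with $|v|<L$ and $M<j\le n$;
\item[(b)] $\E[Y_{2n}(x)\mid\G_n]\le Y_n(x)$.
\end{enumerate}
Then, with probability at least $1-e^{-M}$, for all $\nu\in\N$, all dyadic $n\ge M$ and all $\lambda>0$,
\[
\nu(\log Y_n\ge\lambda)\le\frac{\max_x\log Y_M(x)+CL}{\lambda}+C\theta^{M/3}.
\]
\end{Lem}

\begin{proof}
Put $n_k=2^kM$ and $T_k=4^kLM$. For a past $x$ and $z\in A^{T_k}$, number the letters of $xz$ so that $z$ starts at position $1$, and put $x^t=xz_1^t$. Call $(x,z)$ \emph{clean} if the subwords of $xz$ of length $n_k/2$ ending at positions $-L,\ldots,T_k-1$ are distinct.

For each $i\le k$, cut $[0,T_k)$ into intervals of length $T_i$. A multiple $t$ of $L$ in $[0,T_k)$ is \emph{active} if, for every $i\le k$, the interval $[s,s+T_i)$ that contains $t$ gives a clean pair $(x^s,z_{s+1}^{s+T_i})$. Define
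\[
W_k(x,z)=\prod_{t\text{ active}}Y_{n_{k+1}}(x^t),\qquad Z_k=\max_x\sum_{z\in A^{T_k}}W_k(x,z).
\]
The variable $W_k(x,z)$ is at least $1$, is $\G_{n_{k+1}}$-measurable, and depends on $x$ only through $\suf x{n_{k+1}}$.

Let $j\ge n_k$ and $|v|<L$. Delete the last $L$ letters of $\suf{x^tv}j$. What remains ends with the subword of $xz$ of length $n_k/2$ that ends at position $t+|v|-L\in[t-L,t)$. So if $(x,z)$ is clean, the words $\suf{x^tv}j$ attached to different multiples $t$ of $L$ are different. By (a), the factors of $W_k$ are then independent given $\G_{n_k}$, and (b) gives
\[
\E[W_k(x,z)\mid\G_{n_k}]\le\prod_{t\text{ active}}Y_{n_k}(x^t).
\]
This also holds if $(x,z)$ is not clean, since both products are then empty. For $k\ge1$, the right side is at most the product of $W_{k-1}$ over the four quarters of $z$, each taken with its own past. Summing over the quarters, from the last to the first, we obtain
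\[
\E\Big[\sum_zW_k(x,z)\Bigm|\G_{n_k}\Big]\le B_k,
\]
where $B_k=Z_{k-1}^4$ for $k\ge1$, and $B_0=d^{T_0}(\max_xY_M(x))^{T_0/L}$.

Apply Markov's inequality and a union bound over $\suf x{n_{k+1}}$. Outside an event of probability at most $\sum_ke^{-n_{k+1}}\le e^{-M}$, we have $Z_k\le(ed)^{n_{k+1}}B_k$ for every $k$. Since $\sum_kn_{k+1}/T_k=4/L$, induction gives
\begin{equation}\label{e:Z}
\frac L{T_k}\log Z_k\le\max_x\log Y_M(x)+L\log d+4\log(ed).
\end{equation}

Fix such a realisation and $\nu\in\N$. Sample $x$ and the next $T_k$ letters $z$ from $\nu$. Since $W_k\le Z_k$ and all factors are at least $1$, at most $(\log Z_k)/\lambda$ active times satisfy $\log Y_{n_{k+1}}(x^t)\ge\lambda$. By Lemma \ref{repeat} and $T_i\le n_i^2$, a given multiple of $L$ is inactive with probability at most $\sum_i2T_i^2\theta^{n_i/2}\le C\theta^{M/3}$. Each $x^t$ has law $\nu$. Averaging over the $T_k/L$ values of $t$ and using \eqref{e:Z} proves the bound for $n=n_{k+1}$. For $n=M$ it is trivial.
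\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We use the martingale behind Dubins' upcrossing inequality. Fix $a\in A$, rationals $0<b<b'<1$ and a large dyadic $M$. Let $I_n(x)$ be the number of upcrossings of $[b,b']$ completed by $(g_j(xa))_{M\le j\le n}$. Put $Y_M=1/\epsilon$. Put $Y_{j+1}=Y_j\,g_{j+1}(xa)/g_j(xa)$ if an upcrossing is in progress at index $j$, and $Y_{j+1}=Y_j$ otherwise.

Then $(Y_n(x))$ is a martingale, and $Y_n\ge(b'/b)^{I_n}\ge1$. Apply Lemma \ref{uniform} with $L=1$, and let $n$ and then $\lambda$ tend to infinity. With probability at least $1-e^{-M}$, every $\nu\in\N$ gives mass at most $C\theta^{M/3}$ to the set of pasts with infinitely many upcrossings. This set does not depend on $M$. Let $M\to\infty$, and take the union over $a$, $b$ and $b'$.
\end{proof}

For $\nu\in\N$ and a Borel set $B$ of pasts, $\nu\{x:xv\in B\}\le\epsilon^{-|v|}\nu(B)$. Hence, for $\nu$-a.e. $x$, we have $g_n(xva)\to g(xva)$ for all $v$ and $a$. This will allow us to pass to $n=\infty$.

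\subsection{From one past to all pasts}
Given a large integer $\ell$, put
\[
\delta=\delta_\ell=\theta^{\ell/8},\qquad L=L_\ell=\lfloor1/\delta\rfloor,
\]
and let $M=M_\ell$ be the dyadic integer in $[2/\delta,4/\delta)$.

A \emph{rule} is a family $q=(q_v)_{|v|<L}$ of vectors in $\Delta$. It defines the law $Q(z)=\prod_tq_{z_1^{t-1}}(z_t)$ on $A^L$. The rule $q^{n,x}_v=g_n(xv\,\cdot)$ defines the law of $X_1^L$ under $P^n_x$.

Given $q$, let $\hat q_v$ be independent random vertices of $\Delta$ with means $q_v$. Write $\hat Q$ for the law defined by $\hat q$, and $\hat\E$ for the expectation over this auxiliary randomness. Then $\hat\E\hat Q=Q$. Since $\Delta$ is a simplex, the law of $\hat q_v$ is an affine function of $q_v$. So $\hat\E\,\Phi(\hat q)$ is affine in each $q_v$ separately, for any function $\Phi$.

A \emph{test of order} $m\le M$ is a family of bounded, nonnegative, $\G_M$-measurable random functions $\Psi_x(q)$ such that:
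\begin{itemize}
\item $\Psi_x$ depends on $x$ only through $\suf xM$;
\item $\Psi_x$ is continuous, and concave in each $q_v$ separately;
\item $\E\,\Psi_x(q^{m,x})\le2$ for every $x$.
\end{itemize}
We say that the test \emph{rejects} $(x,n)$ if $\log\Psi_x(q^{n,x})\ge\delta^{-2}$.

\begin{Lem}\label{transfer}
For each large $\ell$, let at most $d^M$ tests be given. Almost surely, for all large $\ell$:
\begin{enumerate}
\item[(i)] no test of order $m$ rejects $(x,m)$, for any $x$ and any $m\le M$;
\item[(ii)] for every $\nu\in\N$ and every dyadic $n\ge M$, the set of $x$ such that some test of order $M$ rejects $(x,n)$ has $\nu$-measure at most $C\delta$.
\end{enumerate}
\end{Lem}

\begin{proof}
Sum $\Psi_x(q^{m,x})$ over all tests, each at its own order, and over all values of $\suf xM$. The sum has mean at most $2d^{2M}$. With probability at least $1-2e^{-M}$ it is therefore at most $(ed^2)^M$. This gives (i), because $M\log(ed^2)<\delta^{-2}$ for large $\ell$.

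Call $x$ \emph{aperiodic} if its subwords of length $M/2$ ending at positions $-L,\ldots,-1$ are distinct. This depends only on $\suf xM$, and fails with $\nu$-probability at most $L^2\theta^{M/2}$. For aperiodic $x$ and $j\ge M$, the words $\suf{xv}j$, $|v|<L$, are distinct. This is clear for words $v$ of equal length. For different lengths, delete the last $L$ letters as in the proof of Lemma \ref{uniform}.

Given $\G_j$, the vectors $q_v^{j+1,x}$ are thus independent, with means $q_v^{j,x}$. By Jensen's inequality in one coordinate at a time,
\[
Y_n(x)=1+\one\{x\text{ aperiodic}\}\sum_{\Psi\text{ of order }M}\Psi_x(q^{n,x})
\]
is a supermartingale for $n\ge M$. On the event above, $\max_x\log Y_M(x)\le CM$. Lemma \ref{uniform} with $\lambda=\delta^{-2}$ gives (ii). The failure probabilities add up to at most $3e^{-M}$, which is summable in $\ell$.
\end{proof}

\subsection{Averaging the deep levels}
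The law $P^n_x$ depends only on $y=\suf xn$, and we also write it $P^n_y$. Let $\Pi_n$ be the transition matrix of the chain of order $n$ on $A^n$. For $y\in A^\ell$, let $P^n_{x,y}$ be the following \emph{forced} law: $X_1^\ell$ is drawn from $P^\ell_y$, and the later letters are generated by $g_n$ from the past $xX_1^\ell$. Note that
\begin{equation}\label{e:forced}
P^n_x\ge\epsilon^\ell P^n_{x,y}.
\end{equation}

An \emph{observable} of length $R$ and depth $N\in[\ell,L]$ is a random function on $A^R$ of the form
\[
F(z)=f\big(z,(p_{z_i^t})_{1\le i\le t<R,\ t-i<N}\big),
\]
where $f$ is a $\G_\ell$-measurable random function with values in $[0,1]$.

The \emph{resampled chain} of order $n\ge N$ is defined like the chain of order $n$, except that all the variables $U_w$ with $|w|>\ell$ are redrawn independently at every step. By (H2), its letters form a chain with kernel $g_\ell$. We evaluate $F(X_1^R)$ on this chain using the vectors $p_{X_i^t}$ drawn at the step that follows time $t$. Let $\alpha_F(y)$ be the mean of this value given $\G_\ell$, when the initial past ends with $y\in A^\ell$.

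This mean depends neither on $n$ nor on the rest of the past. Indeed, at the step that follows time $t$, the function $F$ only uses suffixes of length at most $j=\max(\ell,\min(t,N))$. Given the variables attached to these suffixes, the next letter follows $g_j$. If $F$ is itself $\G_\ell$-measurable, then $\alpha_F(y)=P^\ell_y[F]$, where square brackets denote the mean.

For a family of observables and a law $Q$, put
\[
D_n(Q)=\max_{F,T}\Big|Q\big[F(X_{\ell+T+1}^{\ell+T+R})-(\Pi_\ell^T\alpha_F)(X_1^\ell)\big]\Big|.
\]
The maximum runs over the observables $F$ in the family of depth at most $n$, and over $T\ge0$ with $\ell+T+R\le L$, where $R$ is the length of $F$.

\begin{Prop}\label{averaging}
For each large $\ell$, fix a family of at most $3^{1/\delta}$ observables. Almost surely, for all large $\ell$:
\begin{enumerate}
\item[(i)] $D_n(P^n_x)\le\delta$ and $D_n(P^n_{x,y})\le\delta$, for all $x$, all $y$ and $\ell\le n\le M$;
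\item[(ii)] $\int D_n(P^n_x)\,d\nu(x)\le C\delta$ for all $\nu\in\N$, whenever $n\ge M$ is dyadic or $n=\infty$.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix $F$, $T$, a sign, and an order $m\le M$ at least the depth of $F$. Put
\[
H=1\pm\big(F(X_{\ell+T+1}^{\ell+T+R})-(\Pi_\ell^T\alpha_F)(X_1^\ell)\big)\in[0,2].
\]
With $J=\lceil\delta^{-4}\rceil$, define
\[
\Psi(q)=(1+4\delta^2)^{-J}\,\hat\E\big[(\hat Q[H])^J\big].
\]
In the forced case, $Q$ and $\hat Q$ are modified so that their first $\ell$ letters follow $P^\ell_y$. The function $\Psi$ is separately affine. We check that it is a test of order $m$.

Fix $x$, take $q=q^{m,x}$, and condition on $\G_\ell$. The mean of $(\hat Q[H])^J$ is the mean of the product of $H$ over $J$ paths, drawn independently in the same environment $(U,\hat q)$. Generate these paths one after another. At each step, reveal only the current $\hat q_v$ and the variables $U_w$ attached to suffixes of the current past of length at most $m$. The value of $H$ on a completed path is determined by what has been revealed.

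Say that a path \emph{collides} at a time $t\ge\ell$ if the last $\ell$ letters of its current past were also the last $\ell$ letters at an earlier step, of this path or of a previous one. By Lemma \ref{repeat}, given the previous paths, a collision has probability at most $JL^2\theta^\ell\le2\delta^2$.

At a time $t\ge\ell$ without collision, neither the current $\hat q_v$ nor any current $U_w$ with $|w|>\ell$ has been revealed. So from time $\ell$ until its first collision, the path can be coupled with a resampled chain, including the vectors that enter $F$. For the resampled chain, $H$ has mean $1$ given $X_1^\ell$. Hence the mean of $H$ on each path, given everything revealed before it, is at most $1+4\delta^2$. It follows that $\E\,\Psi(q^{m,x})\le1$.

There are at most $2LM(d^\ell+1)3^{1/\delta}$ such tests, which is at most $d^M$ for large $\ell$. If $Q[H]>1+\delta$, Jensen's inequality gives
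\[
\log\Psi(q)\ge J\log\frac{1+\delta}{1+4\delta^2}\ge\delta^{-2}.
\]
Lemma \ref{transfer} now proves (i), and (ii) for dyadic $n$. The case $n=\infty$ follows by dominated convergence.
\end{proof}

\subsection{Forgetting the past}
The next estimate shows that the law of a long block depends on the past almost only through the law of the $2\ell$ letters before the block. For $s\in A^{2\ell}$ and $w\in A^R$, put
\[
\rho_n(w\mid s)=\prod_{t=1}^Rp_{\suf{sw_1^{t-1}}n}(w_t),\qquad
\pi(w)=\prod_{t=1}^Rp_{w_1^{t-1}}(w_t).
\]
Both are probability laws in $w$. Define
\[
h^\ell_{n,R}(x)=P^n_x\big\{w\in A^R:\ P^n_x(w)>\pi(w)/\delta_\ell\big\}
\]
and
\[
e_{n,R}(x)=\Big\|P^n_x(X_{2\ell+1}^{2\ell+R}\in\cdot)-\sum_{s\in A^{2\ell}}P^n_x(s)\rho_n(\cdot\mid s)\Big\|-\sum_{s\in A^{2\ell}}P^n_x(s)\,h^\ell_{n,R}(xs).
\]

\begin{Prop}\label{forgetting}
Almost surely, for all large $\ell$ and all $R\le L-\ell$:
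\begin{enumerate}
\item[(i)] $e_{n,R}(x)\le2\delta$ for all $x$ and $\ell\le n\le M$;
\item[(ii)] $\int e_{\infty,R}\,d\nu\le C\delta$ for every $g$-measure $\nu$.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix $w\in A^R$, an order $m\in[\ell,M]$ and a past $x$, and put $y=\suf x\ell$. Call $u\in A^\ell$ \emph{admissible} if $y$ occurs in $yuw$ only as a prefix. For admissible $u$, put
\[
Z_u(q)=\min\Big(1,\frac{\delta\,Q(w\mid u)}{\pi(w)}\Big),\qquad
b_u=\min\Big(1,\frac{\delta\,\rho_m(w\mid yu)}{\pi(w)}\Big).
\]
For the other $u$, put $Z_u=b_u=0$. Let $\hat Z_u$ be auxiliary Bernoulli variables with means $Z_u(q)$, independent of one another and of $\hat q$. Define
\[
\Psi_x(q)=\hat\E\exp\Big(\delta^{-4}\sum_{u\in A^\ell}\hat Q(u)(\hat Z_u-b_u)\Big).
\]
This function is affine in each $q_v$ with $|v|<\ell$, and it is a nondecreasing affine function of each $Z_u$. A vector $q_v$ with $|v|\ge\ell$ enters at most one $Z_u$, and does so concavely. So $\Psi_x$ is separately concave.

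We bound its mean at $q=q^{m,x}$. For admissible $u$ and $0\le t<R$, let $\mathcal S_{u,t}$ be the set of finite suffixes of $xuw_1^t$ that are strictly longer than $yuw_1^t$. In such a word, the last occurrence of $y$ is not a prefix, and it is followed by exactly $uw_1^t$. This has three consequences.
\begin{itemize}
\item The sets $\mathcal S_{u,t}$ are pairwise disjoint.
\item They contain no suffix of a word $yu'w_1^{t'}$ with $u'$ admissible.
\item They contain no suffix of $xv$ with $|v|<\ell$. Such a suffix, if long enough, has an occurrence of $y$ followed by fewer than $\ell$ letters.
\end{itemize}
Let $\mathcal H$ be generated by the variables $U$ attached to words outside all these sets. Then $\mathcal H$ determines the $b_u$ and the $q_v$ with $|v|<\ell$. If some $u$ is admissible, it also determines $\pi(w)$.

Given $\mathcal H$, the factors of the products $Q(w\mid u)$, for admissible $u$, are all independent. By (H2), $\E[Q(w\mid u)\mid\mathcal H]=\rho_m(w\mid yu)$, so $\E[Z_u\mid\mathcal H]\le b_u$. Thus, given $\mathcal H$ and $(\hat q_v)_{|v|<\ell}$, the $\hat Z_u$ are independent Bernoulli variables with means at most $b_u$. Since $\sum_u\hat Q(u)^2\le\theta^\ell=\delta^8$, Hoeffding's lemma gives $\E\,\Psi_x(q^{m,x})\le e^{1/8}$. We have obtained a test of order $m$. The number of these tests is at most $2Md^L\le d^M$.

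By Jensen's inequality, if the test does not reject $(x,n)$, then $q=q^{n,x}$ satisfies
\begin{equation}\label{e:soft}
\sum_uQ(u)\big(Z_u(q)-b_u\big)\le\delta^2.
\end{equation}
By Lemma \ref{transfer}, this holds for all $x$ and $w$ when $n=m\le M$. For $m=M$ we have $\rho_M=\rho_\infty$, because $2\ell+R\le M$. Lemma \ref{transfer} and Fatou's lemma then give \eqref{e:soft} for $n=\infty$ and all $w$, outside a set of pasts of $\nu$-measure at most $C\delta$.

Multiplying \eqref{e:soft} by $\pi(w)/\delta$ gives
\[
\sum_{u\text{ admissible}}Q(u)\min\big(Q(w\mid u),\pi(w)/\delta\big)\le\sum_uQ(u)\rho_n(w\mid yu)+\delta\pi(w).
\]
The left side is at most $Q(X_{\ell+1}^{\ell+R}=w)$. Summing over $w$ the mass that it omits, we get
\begin{multline*}
\Big\|Q(X_{\ell+1}^{\ell+R}\in\cdot)-\sum_uQ(u)\rho_n(\cdot\mid yu)\Big\|\\
\le\delta+\sum_uQ(u)h^\ell_{n,R}(xu)+Q\big(y\text{ occurs twice in }yX_1^{\ell+R}\big).
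\end{multline*}
Apply this with $xX_1^\ell$ in place of $x$, and average under $P^n_x$. By Lemma \ref{repeat}, the last term has average at most $L\theta^\ell\le\delta$. This proves (i). It also proves (ii): if $x$ follows a $g$-measure $\nu$, so does $xX_1^\ell$, and the exceptional pasts contribute at most $C\delta$.
\end{proof}

\subsection{Existence}
Put $\gamma=\log(1/\theta)/(8\log d)$, so that $\gamma<1$ and $d^{\gamma\ell}=1/\delta_\ell$. Fix an integer $K\ge6$, depending only on $\epsilon$, such that
\begin{equation}\label{e:K}
\epsilon^{-1/K}<\theta^{-1/8}.
\end{equation}
Given $\ell$, put $N=K\ell$ and $r=\lfloor\gamma\ell/2\rfloor$. We use the following observables.
\begin{itemize}
\item[(O1)] The indicators of all subsets of $A^R$, for $R\le\gamma\ell$.
\item[(O2)] For $|w|\le\ell$ and $a\in A$, the function on $A^{\ell+1}$ given by
\[
\tfrac12+\tfrac12\one\{z_1^\ell\text{ ends with }w\}\big(\one\{z_{\ell+1}=a\}-p_{z_1^\ell}(a)\big).
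\]
\item[(O3)] The function $F_*(z)=\one\big\{P^N_{z_1^N}(z_{N+1}^{2N})>\pi(z_{N+1}^{2N})/\delta_r\big\}$ on $A^{2N}$.
\end{itemize}
The first two kinds have depth $\ell$, and $F_*$ has depth $N$. For large $\ell$ there are at most $3^{1/\delta}$ of them. From now on we fix a realisation for which Theorem \ref{main}(i) and Propositions \ref{averaging} and \ref{forgetting} hold.

\begin{proof}[Proof of existence]
Let $\mu\in\N$ be a weak limit point of $\mu^{(n)}$ along dyadic $n$. The observables (O2) have $\alpha_F=1/2$. Apply Proposition \ref{averaging}(ii) with $\nu=\mu^{(n)}$ and $T=0$, and pass to the limit in $n$. This gives
\[
\Big|\mu(wa)-\int_{\{x\text{ ends with }w\}}g_\ell(xa)\,d\mu(x)\Big|\le C\delta_\ell.
\]
By Theorem \ref{main}(i), $g_\ell\to g$ almost everywhere for $\mu$. Letting $\ell\to\infty$ shows that $\mu$ is a $g$-measure.
\end{proof}

Fix this $\mu$. For $R\le n\le\infty$ we have
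\[
\log\frac{P^n_x(X_1^R)}{\pi(X_1^R)}=\sum_{t=1}^R(\log g_n-\log g_{t-1})(xX_1^t).
\]
Since $\log g_j\to\log g$ in $L^1(\mu)$, this sum has $L^1(\mu)$ norm $o(R)$, uniformly in $n\ge R$. By Markov's inequality,
\begin{equation}\label{e:h}
\int h^r_{n,R}\,d\mu\longrightarrow0\quad\text{as $R\to\infty$ with $n\ge R$ and $R/r$ bounded.}
\end{equation}

\subsection{The Markov approximations mix in linear time}
Put
\[
\omega_n(T)=\max_{y,y'\in A^n}\|\Pi_n^T(y,\cdot)-\Pi_n^T(y',\cdot)\|,\qquad t_n=\min\{T:\omega_n(T)\le1/2\}.
\]
Recall that $\omega_n$ is submultiplicative in $T$.

\begin{Prop}\label{linear}
We have $t_\ell\le7\ell$ for all sufficiently large powers $\ell$ of $K$.
\end{Prop}

\begin{proof}
Write $\alpha=\alpha_{F_*}$. Let $T\ge0$ satisfy $\ell+T+2N\le L_\ell$, and put $S=\ell+T+N$. Let $Q$ be $P^N_x$ or $P^N_{x,y}$, and let $\kappa$ be the law of $X_1^\ell$ under $Q$.

Apply Proposition \ref{forgetting}(i) to the past at time $S-2r\ge\ell$, with $r$ in place of $\ell$ and with $n=R=N$. This is allowed for large $\ell$, since $L_r$ grows exponentially in $\ell$. The term involving $h^r_{N,N}$ has mean $Q[F_*(X_{S-N+1}^{S+N})]$. By Proposition \ref{averaging}(i), this is at most $\kappa\Pi_\ell^T\alpha+\delta_\ell$. By the same proposition applied to (O1), the law of $X_{S-2r+1}^S$ is within $\delta_\ell$ of the law of the last $2r$ letters under $\kappa\Pi_\ell^{T+N}$.

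Hence there is a Markov kernel $\Gamma$ from $A^\ell$ to $A^N$, not depending on $x$ or $y$, such that
\begin{equation}\label{e:step}
\big\|Q(X_{S+1}^{S+N}\in\cdot)-\kappa\Pi_\ell^T\Gamma\big\|\le\kappa\Pi_\ell^T\alpha+4\delta_r.
\end{equation}
Explicitly, $\Gamma$ runs the chain of order $\ell$ for $N$ steps, reads the last $2r$ letters $s$, and samples from $\rho_N(\cdot\mid s)$.

Next, Proposition \ref{averaging}(ii) with $\nu=\mu$ and $n=\infty$ gives
\begin{equation}\label{e:min}
\min_y(\Pi_\ell^T\alpha)(y)\le\eta_\ell:=\mu(F_*)+C\delta_\ell.
\end{equation}
We have $\mu(F_*)=\int h^r_{N,N}\,d\mu$, so $\eta_\ell\to0$ by \eqref{e:h}. Take $\ell$ so large that $\eta_\ell+4\delta_r\le1/16$.

\emph{A first bound.} By \eqref{e:min}, there is $y$ with $(\Pi_\ell^\ell\alpha)(y)\le\eta_\ell$. Use \eqref{e:step} with $Q=P^N_{x,y}$ and $T=0$. Here $\kappa=\Pi_\ell^\ell(y,\cdot)$ does not depend on $x$. So for any two pasts, the forced laws of $X_{S+1}^{S+N}$ are at distance at most $1/2$. By \eqref{e:forced}, $\omega_N(\ell+2N)\le1-\epsilon^\ell/2$. Therefore
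\[
t_N\le9N\epsilon^{-N/K}=o(L_N),
\]
where the last step is \eqref{e:K}.

\emph{Improving the bound.} Let $\ell$ be a large power of $K$. The first bound gives $t_\ell=o(L_\ell)$, so we may take $T=3t_\ell$. Then $\omega_\ell(T)\le1/8$. By \eqref{e:min}, $\kappa\Pi_\ell^T\alpha\le\eta_\ell+1/8$ for every $\kappa$. Applying \eqref{e:step} to $P^N_x$ for two pasts gives
\[
\omega_N(\ell+T+2N)\le\tfrac18+2\big(\eta_\ell+\tfrac18+4\delta_r\big)\le\tfrac12.
\]
Thus $t_{K\ell}\le3t_\ell+3K\ell$, and so $t_{K\ell}/(K\ell)\le\frac12t_\ell/\ell+3$. Along the powers of $K$, it follows that $\limsup t_\ell/\ell\le6$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Let $\ell$ be a large power of $K$, let $R\le\gamma\ell$, and let $\ell+T+R\le L_\ell$. Combine Proposition \ref{averaging}(ii) for the observables (O1) with Proposition \ref{linear}. For every $g$-measure $\nu$ we obtain
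\begin{equation}\label{e:final}
\int\big\|P^\infty_x(X_{\ell+T+1}^{\ell+T+R}\in\cdot)-\mu^{(\ell)}|_R\big\|\,d\nu(x)\le2^{-\lfloor T/(7\ell)\rfloor}+C\delta_\ell.
\end{equation}
By stationarity, $\|\nu|_R-\mu^{(\ell)}|_R\|$ obeys the same bound. Taking $\nu=\mu$ gives
\begin{equation}\label{e:beta}
\beta(\ell+T,R)\le2\big(2^{-\lfloor T/(7\ell)\rfloor}+C\delta_\ell\big).
\end{equation}

\begin{proof}[Proof of (ii) and (iv)]
Take $T=\ell^2$. The right side of \eqref{e:final} is then exponentially small in $\ell$. So every $g$-measure is the weak limit of $\mu^{(\ell)}$ along the powers of $K$, which proves uniqueness.

For $\ell\le n<K\ell$, Proposition \ref{averaging}(i) gives the same bound for $\|\mu^{(n)}|_R-\mu^{(\ell)}|_R\|$. This proves the first estimate of (iv). For the second, choose the power $\ell$ of $K$ with $\ell\le\sqrt n<K\ell$, and use \eqref{e:beta} with $T=n-\ell$. In both cases the constant $c$ depends only on $K$, $\gamma$ and $\theta$.
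\end{proof}

\begin{proof}[Proof of (iii)]
Fix $0<\zeta<\eta/3$ and let $R\to\infty$. Put $G=\lfloor\eta R\rfloor$, let $\ell$ be the largest power of $K$ not exceeding $\zeta R$, and put $r=\lfloor\gamma\ell/2\rfloor$. Then $R/r$ stays bounded.

Apply Proposition \ref{forgetting}(ii), with $r$ in place of $\ell$, to the past at time $G-2r$. By stationarity and \eqref{e:h},
\[
\int\Big\|P^\infty_x(X_{G+1}^{G+R}\in\cdot)-\sum_{s\in A^{2r}}P^\infty_x(X_{G-2r+1}^G=s)\,\rho_\infty(\cdot\mid s)\Big\|\,d\mu(x)\longrightarrow0.
\]
So the conditional law of $X_{G+1}^{G+R}$ is, on average, within $\beta(G-2r,2r)+o(1)$ of the fixed law $\sum_s\mu(s)\rho_\infty(\cdot\mid s)$. Its mean $\mu|_R$ is at least as close to that law. Hence $\beta(G,R)\le2\beta(G-2r,2r)+o(1)$. Now \eqref{e:beta}, with $T=G-2r-\ell$, gives
\[
\limsup_{R\to\infty}\beta(G,R)\le4\cdot2^{-\lfloor(\eta/\zeta-3)/7\rfloor}.
\]
Let $\zeta\to0$ to obtain $\beta(G,R)\to0$.

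Finally, couple the conditional and unconditional laws of $X_1^{G+R}$ so that their last $R$ letters agree with maximal probability. The expected fraction of disagreeing letters, averaged over the past, is at most $\eta+\beta(G,R)$. Thus $\mu$ is very weak Bernoulli. By Ornstein's theorem, a finite-valued very weak Bernoulli process is isomorphic to a Bernoulli shift \cite{Or}.
\end{proof}

\subsection{The corollaries and the example}

\begin{proof}[Proof of Corollary \ref{clt}]
By (iv), the $L^2(\mu)$ norms of the conditional means of $f(X_{n+1}^{n+R})-\mu(f)$ given $X_{-\infty}^0$ are summable in $n$. For a stationary ergodic adapted sequence, this summability implies the central limit theorem \cite{Go}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{vlmc}]
Take $U_s=q_s$ for the finite contexts $s$, and let the other $U_w$ be constant. Put $p_w=\bar q$ if $w$ is internal, and $p_w=q_s$ if $w$ ends with the finite context $s$. This family is hierarchical, and its limit is the $g$-function of (a). So (a) follows from Theorem \ref{main}.

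A $g$-measure that gives no mass to the infinite contexts remains a $g$-measure when $g$ is changed on them. This proves (b).

Under the assumptions of (c), the infinite contexts are null for every $\nu\in\N$. Indeed, $\nu$ has no atoms, since $\nu(w)\le\theta^{|w|}$. Also, $k$ consecutive blocks of length $|v|$ all differ from $v$ with probability at most $(1-\epsilon^{|v|})^k$. Changing $g$ on the infinite contexts therefore does not change the set of $g$-measures.
\end{proof}

\begin{proof}[Proof of Proposition \ref{series}]
The \emph{upper branch} from a word is obtained by repeatedly prepending the letter that gives the larger sign $\xi$, with ties broken by a fixed rule. The \emph{lower branch} uses the smaller sign. Along either branch the signs are independent, with mean $1/2$ and $-1/2$ respectively.

(a) Put $s_n=\sum_{j>n}\sigma_j$. The series takes values in $[-s_0,s_0]$, where $\phi'$ lies between two positive constants. The upper bound follows. For $w\in A^n$, the sums along the two branches from $w$ differ by a variable that is at most $2s_n$ and has mean $s_n$. It is at least $s_n/2$ with probability at least $1/3$. These $2^n$ variables are independent, so the Borel--Cantelli lemma gives the lower bound.

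(b) For a word $w$, put $S^w_n(x)=S_{|w|+n}(xw)-S_{|w|}(w)$. Apply Lemma \ref{uniform}, with $L=1$, to the variables $U_v=\xi_{vw}$, $|v|\ge1$, and to the martingale
\[
Y_n(x)=\cosh\big(S^w_n(x)\big)\prod_{j>n}\cosh\sigma_{|w|+j}.
\]
It satisfies $Y_n\ge1$ and $\log Y_M\le M+1$. Choose $M$ and then $\lambda$ large, independently of $w$. Then the event
\[
E_w=\big\{\nu(|S^w_n|>\lambda)\le1/2\text{ for all $\nu\in\N$ and all dyadic }n\ge M\big\}
\]
has probability at least $1/2$. It depends only on the signs of the proper left extensions of $w$.

By Theorem \ref{main}(i), $\lim S_n$ exists in $[-\infty,\infty]$ almost everywhere for $\mu$. So on $E_w$, the pasts that end with $w$ and satisfy $|\lim S_n-S_{|w|}(w)|\le\lambda$ have $\mu$-measure at least $\epsilon^{|w|}/2$.

Now fix a word and follow its upper branch $(w_k)$. Since $\sum\sigma_j=\infty$ and $\sum\sigma_j^2<\infty$, the partial sums along this branch tend to $+\infty$ almost surely. The same is true at the words $w_k'$ obtained by changing the first letter of $w_k$. Given the signs examined in building the branch, the events $E_{w_k'}$ are independent, each with probability at least $1/2$. So infinitely many of them occur. The essential supremum of $g(\cdot\,1)$ on the cylinder of the initial word is therefore $\sup\phi$. The lower branch gives the essential infimum. There are countably many cylinders, so this holds for all of them almost surely.
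\end{proof}

\end{document}
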